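\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\veps}{\varepsilon}
\newcommand{\Inv}{\operatorname{Inv}}

\title[Fixed points and cycles of random permutations]{A short proof of the Poisson limits for fixed points and cycles of random permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

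\begin{document}

\begin{abstract}
Mukherjee showed that an equi-continuous sequence of random permutations $\pi_n$, converging to a permuton with a positive continuous density, satisfies a uniform local estimate, and that its numbers of fixed points and short cycles are asymptotically Poisson. We give a short proof of these results under the same hypotheses. The local estimate comes from evaluating one average in two ways. Both Poisson limits come from one counting identity, without Stein's method or an auxiliary independent model. The same identity gives the short cycles of $\sigma_n^{-1}\pi_n$ for any convergent non random sequence $\sigma_n$.
\end{abstract}

\maketitle

\section{Introduction}

The short cycles of a uniformly random element of $S_n$ are well understood. The numbers of cycles of lengths $1,\dots,l$ converge to independent Poisson variables with means $1,1/2,\dots,1/l$ (see Arratia--Tavar\'e \cite{AT}). Among non uniform laws, much attention has gone to the Mallows model \cite{Mallows}, which gives $\pi$ a weight $q^{\Inv(\pi)}$, where $\Inv(\pi)$ is the number of inversions. Gladkich--Peled \cite{GP} found the order of its expected number of cycles, and He--M\"uller--Verstraaten \cite{HMV} found the limit laws of its cycle counts for fixed $q\neq1$. The scaling $n(1-q(n))\to\beta$ was treated by Mukherjee \cite{M}, as a special case of a general result on permutation limits. See also the recent survey of Borga--F\'eray--Winkler \cite{BFW}. The purpose of this note is to give a simpler proof of that general result.

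We first recall the notion of limit, due to Hoppen et al.\ \cite{HKMRS}. Let $\cM$ be the set of permutons, i.e.\ probability measures on $[0,1]^2$ with uniform marginals. Write $\mu[f]:=\int f\,d\mu$, and attach to $\pi\in S_n$ the measure
\[
\nu_\pi:=\frac1n\sum_{i=1}^n\delta_{(i/n,\pi(i)/n)}.
\]
Permutations $\pi_n\in S_n$, random or not, are said to converge to $\mu\in\cM$ if $\nu_{\pi_n}[f]\to\mu[f]$ in probability for every continuous $f$.

\begin{defn}
Let $\cS(n,l)$ be the set of $l$-tuples $\bp=(p_1,\dots,p_l)$ of distinct elements of $[n]:=\{1,\dots,n\}$, and put $\pi(\bp):=(\pi(p_1),\dots,\pi(p_l))$. Let $\cC$ be the set of strictly positive continuous $\rho$ on $[0,1]^2$ for which $\mu_\rho:=\rho(x,y)\,dx\,dy$ belongs to $\cM$.
\end{defn}

\begin{defn}\label{def:equi}
The sequence $\pi_n$ is \emph{equi-continuous of order $l$} if for every $\veps>0$ there is $\delta>0$ such that, for all large $n$,
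\begin{equation}\label{eq:equi}
\big|\P(\pi_n(\br)=\bs)-\P(\pi_n(\bp)=\bq)\big|\le\veps\,\P(\pi_n(\bp)=\bq)
\end{equation}
whenever $\bp,\bq,\br,\bs\in\cS(n,l)$ satisfy $\|\bp-\br\|_\infty\le n\delta$ and $\|\bq-\bs\|_\infty\le n\delta$.
\end{defn}

This is the ``equi-continuity in both co-ordinates'' of \cite{M}, with the denominator cleared. Under this condition, weak convergence improves to a local estimate.

\begin{thm}[\cite{M}]\label{thm:local}
Let $\pi_n$ be equi-continuous of order $l$ and converge to $\mu_\rho$, where $\rho\in\cC$. Then
\begin{equation}\label{eq:local}
\lim_{n\to\infty}\ \max_{\bp,\bq\in\cS(n,l)}\left|\frac{n^l\,\P(\pi_n(\bp)=\bq)}{\prod_{a=1}^l\rho(p_a/n,q_a/n)}-1\right|=0.
\end{equation}
\end{thm}

The local estimate in turn determines the limit laws of fixed points and cycles. Below, convergence in moments means convergence of all joint moments.

\begin{thm}[\cite{M}]\label{thm:poisson}
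Let $\rho\in\cC$, and let $\pi_n$ satisfy \eqref{eq:local} for every $l$. The following limits hold in distribution and in moments.
\begin{enumerate}
\item[(a)] If the non random permutations $\sigma_n\in S_n$ converge to $\mu\in\cM$, then the number of $i\in[n]$ with $\pi_n(i)=\sigma_n(i)$ converges to a Poisson variable with mean $\mu[\rho]$.
\item[(b)] For every $l$, the numbers of cycles of $\pi_n$ of lengths $a=1,\dots,l$ converge jointly to independent Poisson variables with means
\[
\frac1a\int_{[0,1]^a}\rho(x_1,x_2)\rho(x_2,x_3)\cdots\rho(x_a,x_1)\,dx_1\cdots dx_a.
\]
\end{enumerate}
\end{thm}

Part (a) counts the fixed points of $\sigma_n^{-1}\pi_n$. So both parts concern the cycles of this product, and we prove them together in the following form.

\begin{thm}\label{thm:product}
Let $\rho\in\cC$, let $\pi_n$ satisfy \eqref{eq:local} for every $l$, and let the non random permutations $\sigma_n\in S_n$ converge to $\mu\in\cM$. Denote by $C_n(a)$ the number of cycles of length $a$ in $\sigma_n^{-1}\pi_n$. Then for every $l$ the vector $(C_n(1),\dots,C_n(l))$ converges, in distribution and in moments, to a vector of independent Poisson variables with means $c(1),\dots,c(l)$, where
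\[
c(a):=\frac1a\int\rho(x_1,y_2)\rho(x_2,y_3)\cdots\rho(x_a,y_1)\prod_{i=1}^a d\mu(x_i,y_i).
\]
\end{thm}

\begin{remark}
Since $c(1)=\mu[\rho]$, the case $l=1$ is Theorem \ref{thm:poisson}(a). If $\sigma_n$ is the identity, then $\mu$ is the uniform measure on the diagonal, and we get Theorem \ref{thm:poisson}(b).
\end{remark}

The only earlier proof of Theorems \ref{thm:local} and \ref{thm:poisson} that we know is the original one. It obtains the Poisson limits by way of an auxiliary random function with independent values. This takes two applications of the Chen--Stein bound, a separate bound on higher moments, and three comparisons of moments, with a case analysis of overlapping cycles. None of these steps is needed here. We count tuples of \emph{distinct} cycles of the permutation itself. Such cycles never overlap, so each factorial moment is a single sum to which \eqref{eq:local} applies term by term. For the local estimate, one test function replaces the grid of boxes in \cite{M}, and gives the upper and lower bounds together.

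The ideas we use have a history. Factorial moments of cycle counts are a classical tool for uniform and Ewens permutations \cite{Watterson,AT}. The idea of averaging over nearby tuples to obtain \eqref{eq:local} is already in \cite{M}. Our version of it is a discrete case of the principle of Boos \cite{Boos} and Sweeting \cite{Sweeting}, that equi-continuous densities which converge weakly converge locally uniformly. The contribution of this note is the short route to the theorems, and the common form given in Theorem \ref{thm:product}.

\subsection{Applications}

The theorems were applied in \cite{M} to three models, each of which is known to converge to $\mu_\rho$ for some $\rho\in\cC$.
\begin{enumerate}
\item[(i)] The Mallows model with $n(1-q(n))\to\beta\in\mathbb R$. By Starr \cite{Starr} the limiting density is $\rho\equiv1$ if $\beta=0$, and otherwise
\[
\rho(x,y)=\frac{(\beta/2)\sinh(\beta/2)}{\big[e^{\beta/4}\cosh(\beta(x-y)/2)-e^{-\beta/4}\cosh(\beta(x+y-1)/2)\big]^2}.
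\]
\item[(ii)] The exponential family with weights $\exp\{\theta\sum_i f(i/n,\pi(i)/n)\}$, where $\theta\in\mathbb R$ and $f$ is continuous. By \cite{M2} the limiting density has the form $\rho(x,y)=e^{\theta f(x,y)+u(x)+v(y)}$. As noted in \cite{M}, the marginal condition $e^{-u(x)}=\int_0^1e^{\theta f(x,y)+v(y)}dy$ gives a continuous version of $u$, and likewise of $v$.
\item[(iii)] The $\mu_\rho$ random permutation, for $\rho\in\cC$. Sample $n$ independent points from $\mu_\rho$, and let $\pi_n$ send the rank of each first co-ordinate to the rank of the corresponding second co-ordinate. It converges to $\mu_\rho$ by \cite[Lemma 4.2]{HKMRS}.
\end{enumerate}

\begin{cor}\label{cor:models}
The conclusions of Theorems \ref{thm:local}, \ref{thm:poisson} and \ref{thm:product} hold for each of these models, with $\rho$ its limiting density.
\end{cor}

\subsection{Scope of future research}

The argument keeps the total length of the cycles fixed and gives no rate of convergence. It would be interesting to know what quantitative form of \eqref{eq:equi} allows the lengths to grow with $n$, and what remains true for unbounded densities.

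\subsection{Outline of the paper}

Section \ref{sec:main} contains the complete proofs of Theorems \ref{thm:local} and \ref{thm:product}, and hence of Theorem \ref{thm:poisson}. Section \ref{sec:models}, which is needed only for the applications, proves Corollary \ref{cor:models}.

\section{Proofs of main results}\label{sec:main}

Both proofs use the following restatement of weak convergence.

\begin{lem}\label{lem:sum}
If $\sigma_n\in S_n$, random or not, converges to $\mu\in\cM$, then for every continuous $F$ on $[0,1]^l\times[0,1]^l$,
\[
\frac1{n^l}\,\E\sum_{\bp\in\cS(n,l)}F\Big(\frac\bp n,\frac{\sigma_n(\bp)}n\Big)\longrightarrow\int F(\bx,\by)\prod_{a=1}^l d\mu(x_a,y_a).
\]
\end{lem}

\begin{proof}
Adding the $O(n^{l-1})$ tuples with a repeated entry changes the left side by $O(1/n)$, and turns it into $\E\int F\,d\nu_{\sigma_n}^{\otimes l}$. If $F=\prod_aF_a(x_a,y_a)$ with each $F_a$ continuous, this equals $\E\prod_a\nu_{\sigma_n}[F_a]$, which tends to $\prod_a\mu[F_a]$ by bounded convergence. The general case follows, since linear combinations of such products are uniformly dense.
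\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}

Let $G_n\subset[0,1]^{2l}$ be the set of points $(\bp/n,\bq/n)$ with $\bp,\bq\in\cS(n,l)$, and put
\[
g_n(\bp/n,\bq/n):=n^l\,\P(\pi_n(\bp)=\bq),\qquad h(\bx,\by):=\prod_{a=1}^l\rho(x_a,y_a).
\]
Let $z_n\in G_n$ attain the maximum in \eqref{eq:local}. By compactness it is enough to work along a subsequence on which $z_n$ converges, say to $z$. As $h(z_n)\to h(z)>0$, we must show that $g_n(z_n)\to h(z)$.

Fix $\veps\in(0,1)$, and take $\delta$ from Definition \ref{def:equi}. Let $\phi$ be a continuous probability density on $[0,1]^{2l}$, supported so close to $z$ that $\|w-z\|_\infty\le\delta/2$ and $|h(w)-h(z)|\le\veps$ on its support. By Lemma \ref{lem:sum} applied to $\pi_n$,
\[
A_n:=\frac1{n^{2l}}\sum_{w\in G_n}\phi(w)g_n(w)=\frac1{n^l}\,\E\sum_{\bp\in\cS(n,l)}\phi\Big(\frac\bp n,\frac{\pi_n(\bp)}n\Big)\longrightarrow\int\phi h,
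\]
and this limit is within $\veps$ of $h(z)$. The total weight $B_n:=n^{-2l}\sum_{w\in G_n}\phi(w)$ tends to $1$, being a Riemann sum with $O(n^{2l-1})$ terms omitted. For large $n$ the support of $\phi$ lies within distance $\delta$ of $z_n$, so \eqref{eq:equi} gives
\[
(1-\veps)\,g_n(z_n)\le A_n/B_n\le(1+\veps)\,g_n(z_n).
\]
Hence all limit points of $g_n(z_n)$ in $[0,\infty]$ lie between $\frac{h(z)-\veps}{1+\veps}$ and $\frac{h(z)+\veps}{1-\veps}$. Letting $\veps\to0$ finishes the proof.\qed

\subsection{Proof of Theorem \ref{thm:product}}

Write $(m)_k:=m(m-1)\cdots(m-k+1)$, with $(m)_0:=1$. Fix integers $k_1,\dots,k_l\ge0$, not all zero, and put $L:=\sum_a ak_a$. Choose $\tau\in S_L$ with exactly $k_a$ cycles of length $a$ for each $a\le l$. Then
\begin{equation}\label{eq:count}
\prod_{a=1}^l a^{k_a}\,(C_n(a))_{k_a}=\#\big\{\bp\in\cS(n,L):\ \sigma_n^{-1}\pi_n(p_i)=p_{\tau(i)}\text{ for all }i\in[L]\big\}.
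\end{equation}
Indeed, such a $\bp$ amounts to laying the cycles of $\tau$ on distinct cycles of $\sigma_n^{-1}\pi_n$ of the same lengths. The cycles of length $a$ can be assigned in $(C_n(a))_{k_a}$ ways, and each can then be rotated in $a$ ways.

The condition in \eqref{eq:count} reads $\pi_n(\bp)=\bq$, where $q_i:=\sigma_n(p_{\tau(i)})$, and $\bq\in\cS(n,L)$. Take expectations, and apply first \eqref{eq:local} and then Lemma \ref{lem:sum} for $\sigma_n$:
\begin{align*}
\E\prod_{a=1}^l a^{k_a}\,(C_n(a))_{k_a}
&=\frac{1+o(1)}{n^L}\sum_{\bp\in\cS(n,L)}\ \prod_{i=1}^L\rho\Big(\frac{p_i}n,\frac{\sigma_n(p_{\tau(i)})}n\Big)\\
&\longrightarrow\int\prod_{i=1}^L\rho(x_i,y_{\tau(i)})\prod_{i=1}^L d\mu(x_i,y_i)=\prod_{a=1}^l\big(a\,c(a)\big)^{k_a}.
\end{align*}
The last equality holds because the integral factors over the cycles of $\tau$. Thus
\begin{equation}\label{eq:factorial}
\E\prod_{a=1}^l(C_n(a))_{k_a}\longrightarrow\prod_{a=1}^l c(a)^{k_a}\qquad\text{for all }k_1,\dots,k_l\ge0.
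\end{equation}
The right side is the corresponding factorial moment of independent Poisson variables with means $c(1),\dots,c(l)$. Each power is a linear combination of falling factorials, so all joint moments converge. Finally, the method of moments \cite[Theorem 6.10]{JLR} states that any random vectors satisfying \eqref{eq:factorial} converge in distribution to these independent Poisson variables.\qed

\section{Proof of Corollary \ref{cor:models}}\label{sec:models}

We only have to check equi-continuity of each order $l$. As in \cite{BM,M} this is done by a switching argument, arranged here to move both co-ordinates at once.

Let $\bp,\bq,\br,\bs\in\cS(n,l)$ with $\|\bp-\br\|_\infty,\|\bq-\bs\|_\infty\le n\delta$. The arrows $r_a\to p_a$ form disjoint paths and cycles in $[n]$. Closing each path into a cycle gives $\alpha\in S_n$ with $\alpha(\br)=\bp$, which moves at most $2l$ points, each by at most $ln\delta$. Construct $\gamma$ with $\gamma(\bq)=\bs$ in the same way. Then
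\[
\pi\longmapsto\pi':=\gamma\pi\alpha
\]
is a bijection from $\{\pi:\pi(\bp)=\bq\}$ to $\{\pi:\pi(\br)=\bs\}$. It replaces the point $(j,\pi(j))$ of the graph of $\pi$ by $(\alpha^{-1}(j),\gamma\pi(j))$. So it moves at most $4l$ points of the graph, each by at most $ln\delta$ in either co-ordinate. If the logarithms of the weights of $\pi$ and $\pi'$ always differ by at most $\eta$, then summing over $\pi$ gives \eqref{eq:equi} with $\veps=e^\eta-1$. Below, $\omega(f,\cdot)$ is the modulus of continuity of $f$ with respect to $\|\cdot\|_\infty$.

\smallskip
(i) An inversion of $\alpha$ consists of a moved point and another point within distance $2ln\delta$ of it. So $\Inv(\alpha)\le8l^2n\delta$, and the same holds for $\gamma$. Since $|\Inv(\pi')-\Inv(\pi)|\le\Inv(\alpha)+\Inv(\gamma)$, we may take $\eta=16l^2\delta\sup_n n|\log q(n)|$, which tends to $0$ with $\delta$.

\smallskip
(ii) We may take $\eta=4l|\theta|\,\omega(f,l\delta)$, which tends to $0$ with $\delta$.

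\smallskip
(iii) Condition on the ordered first co-ordinates $U_1<\dots<U_n$ and the ordered second co-ordinates $V_1<\dots<V_n$ of the sample. Then $\pi$ has weight $\prod_i\rho(U_i,V_{\pi(i)})$. Whatever $\bp,\bq,\br,\bs$ are, the weights of $\pi$ and $\pi'$ are within a factor $K:=(\max\rho/\min\rho)^{4l}$. Summing over $\bs$ gives $\P(\pi_n(\bp)=\bq)\ge K^{-1}n^{-l}$.

Both marginals are uniform. So by Hoeffding's inequality, outside an event of probability at most $4ne^{-2n\delta^2}$, all $U_i$ and $V_i$ are within $\delta$ of $i/n$. In that case we may take $\eta=4l\,\omega(\log\rho,(l+2)\delta)$. Averaging over $U$ and $V$ gives \eqref{eq:equi} with
\[
\veps=e^\eta-1+4Kn^{l+1}e^{-2n\delta^2},
\]
which tends to $0$ as $n\to\infty$ and then $\delta\to0$.\qed

\end{document}
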